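\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Fractional equations with unbounded coefficients]{Smooth densities and explosion for fractional stochastic equations with unbounded coefficients}
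\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic Volterra and differential equations driven by a fractional Brownian motion with Hurst parameter $H$, whose coefficients have bounded derivatives but may grow linearly. For $H>\frac12$ we prove that the solution belongs to $\DD^\infty$. It has a Schwartz density under ellipticity or, for differential equations, under H\"ormander's condition at the initial point. The last statement is false for every $H\in(\frac14,\frac12)$. In that range we also find the threshold for explosion: solutions are almost surely global if $H>\frac13$, while for $H<\frac13$ an explicit planar equation explodes with positive probability. The main tool for $H>\frac12$ is an $L^2$ estimate for the averaged flow which involves only the divergence of the vector fields.
\end{abstract}

\maketitle

\section{Introduction}

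Let $B=(B^1,\dots,B^m)$ be a fractional Brownian motion (fBm) with Hurst parameter $H$, and put $B^0_t=t$. This paper is about the Volterra equation in $\R^d$
\begin{equation}\label{eq:V}
X_t=x_0+\sum_{j=0}^m\int_0^t\sigma_j(t,s,X_s)\,dB^j_s,\qquad t\in[0,T],
\end{equation}
and its special case
\begin{equation}\label{eq:S}
dX_t=\sum_{j=0}^mV_j(X_t)\,dB^j_t,\qquad X_0=x_0 .
\end{equation}
The coefficients are smooth with bounded derivatives, but they need not be bounded. This is the usual hypothesis in the Malliavin calculus of It\^o equations. The integrals are Young integrals if $H>\frac12$, and rough integrals for the lift of Coutin and Qian \cite{CQ} if $\frac14<H<\frac12$.

For $H>\frac12$ these equations are well posed \cite{NR,BR}. Their solutions have all moments and belong to $\DD^{1,2}_{\rm loc}$. This is due to Hu and Nualart \cite{HN} and Nualart and Saussereau \cite{NS} for \eqref{eq:S}, and to Besal\'u, M\'arquez-Carreras and Nualart \cite{BMN} for \eqref{eq:V}. However, moments of the Malliavin derivatives and smoothness of the density are obtained in \cite{HN,BH,BMN} only for bounded coefficients. The pathwise bound on the linearized equation is exponential in the H\"older norm of $X$. For unbounded coefficients the bound on that norm is itself exponential in the norm of $B$, and the resulting double exponential is not integrable.

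Our first aim is to remove the boundedness assumption when $H>\frac12$. We show that the solution, its Jacobian and the inverse Jacobian are bounded by a random variable $N$ with
\[
\PP(\log N>\lambda)\le C\exp(-c\lambda^{2H})
\]
(Theorem \ref{t:tail}). It follows that $X_t\in\DD^\infty$. We deduce that $X_t$ has a density in the Schwartz class, for \eqref{eq:V} under ellipticity and for \eqref{eq:S} under H\"ormander's condition at $x_0$ (Theorem \ref{t:dens}). Example \ref{ex} shows that the bound on the time derivatives of $\sigma$ cannot be relaxed to polylogarithmic growth in $x$.

Our second aim is to find out what survives for \eqref{eq:S} when $H<\frac12$. If $H>\frac13$, smooth globally Lipschitz vector fields almost surely give a global solution (Theorem \ref{t:global}). If $\frac14<H<\frac13$, the solution of
\begin{equation}\label{eq:ex}
d\Theta=Z\,dB^1+\cos\Theta\,dB^2,\qquad dZ=\sin\Theta\,dB^2
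\end{equation}
explodes in finite time, with probability tending to one as $Z_0\to\infty$ (Theorem \ref{t:blow}). The reason is that the fast rotation of $\Theta$ gives $Z$ an effective drift of order $Z^{1/H-2}$, which is superlinear exactly when $H<\frac13$. Finally, for every $H\in(\frac14,\frac12)$ we give an equation with bounded derivatives, elliptic at its initial point, whose solution is global but has no locally bounded density (Theorem \ref{t:nodens}). So, with bounded derivatives alone, the threshold is $\frac12$ for H\"ormander's theorem and $\frac13$ for global existence. We do not decide whether explosion can occur at $H=\frac13$ itself.

To our knowledge these questions were open. The Malliavin calculus of Gaussian rough equations \cite{CLL,In,CHLT} is developed for bounded vector fields, and its extension to linear growth is raised in \cite[Remark 1.3]{In}. In \cite{HP} unbounded vector fields are allowed, but global existence and moment bounds are assumed. The pathwise non-explosion criteria \cite{Da,Lj,BC,LY} require slower growth, or conditions on products such as $DV_iV_j$. Pathwise global existence for geometric rough paths under linear growth is announced in the preprint \cite{GL}, but Remark \ref{r:path} shows that bounded derivatives do not suffice for such a statement.

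Several ideas are borrowed. Theorem \ref{t:L2} writes fractional noise as a mixture of Ornstein--Uhlenbeck processes, in the spirit of \cite{CC}. It then uses the familiar fact that the antisymmetric part of a generator drops out of an energy estimate, see \cite[Appendix 1]{KL}. Combined with the exponential weights of Davies \cite{Dv}, it plays the role that the Lyons--Zheng decomposition \cite{LZ} has for Brownian motion. The flow decomposition in Proposition \ref{p:det} is used for unbounded drifts in \cite{RS}. The proof of Theorem \ref{t:global} is a stochastic sewing argument \cite{Le}, with a local approximation close to that of Matsuda and Mayorcas \cite{MM}.

Section 2 collects facts about fBm. Section 3 contains the deterministic estimates. In Section 4 we prove the $L^2$ estimate and the results for $H>\frac12$. Section 5 treats $H<\frac12$ and is independent of Sections 3 and 4.

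\vskip 8pt
{\bf Notation:} We write $\la x\ra=1+|x|$ and $f_{s,t}=f_t-f_s$. The $\beta$-H\"older seminorm on an interval $I$ is $[f]_{\beta,I}$, or $[f]_\beta$, and $\|f\|_\beta=\|f\|_\infty+[f]_\beta$. The standard Gaussian measure in any dimension is $\gamma$. The letter $\chi$ denotes a smooth compactly supported function equal to $1$ on the ball of radius $3$. The positive constants $c,C$ may vary between occurrences.

\section{Preliminaries}

We use the Malliavin derivative $\mathbf D$ and the spaces $\DD^{k,p}$, $\DD^\infty$ as in \cite{Nu}. Let $\cH$ be the space of Wiener integrands of a one-dimensional fBm. Functions on an interval are extended by zero, and $\|f\|_\cH^2=c_H\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$. Fix a smooth probability density supported in $(0,1)$, and let $\psi_I$ be the probability density obtained by rescaling it to an interval $I$. By Plancherel and Cauchy--Schwarz,
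\begin{equation}\label{bump}
\Big|\int f\,\psi_I\,dt\Big|\le C|I|^{-H}\|f\|_\cH .
\end{equation}

In the rest of this section, which is needed only in Section 5, we take $\frac14<\beta<H<\frac12$. Then
\begin{equation}\label{gag}
\|f\|_\cH^2=c\iint_{\R^2}|f_t-f_s|^2|t-s|^{2H-2}\,ds\,dt ,
\end{equation}
so $C^\beta([0,T])\subset\cH$. We use the following facts from \cite[Chapters 10 and 15]{FV}, with $p=1/\beta<4$.
\begin{itemize}
\item[(R1)] The lifted piecewise linear interpolations of $B$ converge to a geometric rough path $\mathbf B$, in the $\beta$-H\"older topology and in every $L^q$. The homogeneous norm $\|\mathbf B\|_\beta$ has all moments.
\item[(R2)] Let $\mathbf w$ be a geometric rough path with homogeneous $p$-variation norm $\eps$. The integral of a $C_b^\infty$ one-form along $\mathbf w$ is a geometric rough path of norm $O(\eps\vee\eps^p)$. The increment of the solution of $dy=\sum U_i(y)\,dw^i$, with $U_i\in C_b^\infty$, is $O(\eps\vee\eps^p)$ and equals
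\[
\sum_iU_i(y_s)w^i_{s,t}+\sum_{i,j}(DU_jU_i)(y_s)\int_s^tw^i_{s,r}\,dw^j_r+O(\eps^3\vee\eps^4).
\]
Integrals and solutions depend continuously on $\mathbf w$.
\end{itemize}
By localization, \eqref{eq:S} with smooth vector fields has a unique solution up to an explosion time $\tau_\infty$. Let $f$ be a smooth function of a global solution driven by components other than $B^j$. Then, conditionally on those components, $\int f\,dB^j$ is the Wiener integral of $f$. Indeed, its approximations in (R1) are Wiener integrals of step functions, which converge to $f$ uniformly and in $\cH$.

We realize $B$ by the Mandelbrot--Van Ness formula from a two-sided Brownian motion $W$ with filtration $(\cF_t)$, and write $\E_s=\E[\,\cdot\,|\cF_s]$. Then
\[
B_{s,s+r}=\bar B_s(r)+\tilde B_s(r),\qquad \tilde B_s(r)=c\int_s^{s+r}(s+r-u)^{H-1/2}dW_u .
\]
Here $\bar B_s$ is $\cF_s$-measurable and $\tilde B_s$ is independent of $\cF_s$. The coordinates of $\tilde B_s(r)$ have standard deviation $\varsigma(r)=cr^H$. Define the increasing adapted process
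\begin{equation}\label{K}
K_t=[B]_{\beta,[0,t]}+\sup_{0\le s\le t}\ \sup_{0<r\le1}r^{1-\beta}|\bar B_s'(r)| .
\end{equation}
It has all moments. Indeed, $\bar B_s'(r)$ is a constant multiple of $\int_{-\infty}^s(s+r-u)^{H-5/2}W_{u,s}\,du$, and for $u\le s$, $s\in[0,T]$, we have $|W_{u,s}|\le\Xi\,((s-u)^{1/2-H+\beta}+(s-u))$ with $\Xi$ having Gaussian tails.

On $[0,1]$ the processes $\tilde B_s$ and $B$ have the same Cameron--Martin space $I_{0+}^{H+1/2}(L^2)$, see \cite{DU}. The two norms are equivalent by the closed graph theorem. By duality and scaling,
\begin{equation}\label{RL}
c\|f\1_{[0,h]}\|_\cH^2\le\Var\int_0^hf_r\,d\tilde B^j_s(r)\le C\|f\1_{[0,h]}\|_\cH^2
\end{equation}
for deterministic $f$, uniformly in $h$. We also note that a Gaussian variable $\xi$ with mean $a$ and variance $v$ satisfies
\begin{equation}\label{cos}
\Var(\cos\xi)=\tfrac12(1-e^{-v})(1-e^{-v}\cos2a)\ge\tfrac12(1-e^{-v})^2 .
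\end{equation}

\begin{lemma}\label{l:cond}
Let $\varphi\in C_b^\infty(\R^m;\R^{d\times m})$ and $0<t-s\le1$. Then $\E_s\int_s^t\varphi(B_{s,r})\,dB_r$ equals
\[
\Lambda_{s,t}(\varphi):=\int_0^{t-s}\!\!\int_{\R^m}\varphi\big(\bar B_s(r)+\varsigma(r)y\big)\big(\bar B_s'(r)+\varsigma'(r)y\big)\,\gamma(dy)\,dr .
\]
The same holds for $\cF_s$-measurable $\varphi$ with deterministic bounds.
\end{lemma}

\begin{proof}
Replace $B_{s,s+\cdot}$ by a piecewise linear interpolation on $[0,h]$, where $h=t-s$. Let $a_n(r)$ be its conditional mean and $v_n(r)$ the conditional variance of a coordinate. If $P_v$ is the heat semigroup, Gaussian integration by parts shows that the conditional expectation of the integral is
\[
\int_0^hP_{v_n}\varphi(a_n)\,da_n+\frac12\int_0^hP_{v_n}\dv\varphi(a_n)\,dv_n .
\]
With $\Phi(v,a)=\frac12\int_0^vP_w\dv\varphi(a)\,dw$, the second term is $\Phi(v_n(h),a_n(h))-\int_0^h\partial_a\Phi(v_n,a_n)\,da_n$. Now $v_n\to\varsigma^2$ uniformly and $a_n\to\bar B_s$ in $W^{1,1}$. The approximating integrals converge in $L^1$ by (R1) and (R2). We pass to the limit and undo the two integrations by parts.
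\end{proof}

\section{Deterministic differential equations}

Fix $\beta\in(\frac12,1)$ and $g\in C^\beta([0,T];\R^m)$. We add the coordinate $g^0_t=t$ and include it in $[g]_\beta$. Consider
\begin{equation}\label{eq:det}
x_t=x_0+\sum_{j=0}^m\int_0^t\sigma_j(t,s,x_s)\,dg^j_s
\end{equation}
under the following hypothesis.
\begin{itemize}
\item[\bf(H)] The maps $\sigma_0,\dots,\sigma_m:[0,T]^2\times\R^d\to\R^d$ are smooth, and all their partial derivatives of order at least one are bounded.
\end{itemize}
This asks for more regularity in time than \cite{BMN}; we have not tried to minimize it.

We first turn \eqref{eq:det} into a differential equation. Let $\cC=C^1([0,T];\R^d)$ and
\[
V_j(t,x)=\sigma_j(t,t,x),\qquad S_j(t,x)=\partial_1\sigma_j(\cdot,t,x)\in\cC .
\]
The maps $S_j$ are bounded, and $V_j,S_j$ have bounded derivatives of all orders. For $y=(x,M)\in\R^d\times\cC$ put $F_j(t,y)=(V_j(t,x)+\1_{\{j=0\}}M(t),\,S_j(t,x))$. Since $\sigma_j(t,s,x)=V_j(s,x)+\int_s^tS_j(s,x)(u)\,du$, Fubini's theorem shows that $x$ solves \eqref{eq:det} if and only if it is the first component $\pi y$ of the solution of
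\begin{equation}\label{eq:lift}
dy_t=\sum_{j=0}^mF_j(t,y_t)\,dg^j_t,\qquad y_0=(x_0,0).
\end{equation}
We shall also use the flow $\phi_{s,t}$ of the equation without memory, $dx=\sum_jV_j(t,x)\,dg^j$.

Suppose that $dy=\sum f^j\,dg^j$ on an interval $I$ with $|I|\le1$, where $|f|\le Q$ and $|f_{s,t}|\le Q|t-s|+L|y_{s,t}|$. Young's inequality gives $[y]_{\beta,I}\le C[g]_{\beta,I}(Q+L|I|^\beta[y]_{\beta,I})$. This has two standard consequences.
\begin{itemize}
\item[(Y1)] There is $\eps_0\in(0,1]$, depending only on $\sigma$ and $\beta$, with the following property. Call $I$ \emph{small} if $|I|^\beta[g]_{\beta,I}\le\eps_0$. On a small interval starting at $s$ we have $\la y_t\ra\le2\la y_s\ra$ and $\la\phi_{s,t}(x)\ra\le2\la x\ra$. In particular both equations have unique global solutions.
\item[(Y2)] If the coefficients of a Young equation and their first derivatives grow polynomially, then the H\"older norm of a solution is bounded by a polynomial in its supremum norm and $[g]_\beta$.
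\end{itemize}

Let $J_t$ be the derivative of $y_t$ with respect to $y_0\in\R^d\times\cC$. It solves $dJ=\sum_jDF_j(t,y_t)J\,dg^j$ and is invertible, with $dJ^{-1}=-\sum_jJ^{-1}DF_j(t,y_t)\,dg^j$. Put
\[
N(g)=1+\sup_{t\le T}\big(|y_t|+\|J_t\|+\|J_t^{-1}\|\big).
\]
This quantity controls all derivatives of the solution.

\begin{proposition}\label{p:frechet}
Assume {\bf(H)}. The map $g\mapsto y$ is infinitely Fr\'echet differentiable between $C^\beta$ spaces. The norms $\|y\|_\beta$ and $\|J^{\pm1}\|_\beta$, and the norm of each Fr\'echet derivative, are bounded by polynomials in $N(g)+[g]_\beta$. The derivative of $x_t$ in the direction $k$ is
\begin{equation}\label{eq:der}
\sum_{j=1}^m\int_0^t\pi J_tJ_s^{-1}F_j(s,y_s)\,dk^j_s .
\end{equation}
\end{proposition}

\begin{proof}
The bounds on $\|y\|_\beta$ and $\|J^{\pm1}\|_\beta$ follow from (Y2). As in \cite{NS,BMN}, we apply the implicit function theorem to the smooth map $(g,y)\mapsto y-y_0-\sum_j\int_0^\cdot F_j(s,y_s)\,dg_s^j$. Its derivative in $y$ is invertible, because the equation $U=\Psi+\sum_j\int_0^\cdot DF_j(s,y_s)U_s\,dg^j_s$ has the unique solution
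\begin{equation}\label{voc}
U_t=J_t\Big(\Psi_0+\int_0^tJ_s^{-1}\,d\Psi_s\Big).
\end{equation}
The $n$th derivative of $y$ in directions $k_1,\dots,k_n$ solves this linear equation. The corresponding $\Psi$ is a finite sum of integrals, against $g$ or some $k_i$, of derivatives of $F_j$ applied to derivatives of $y$ of order less than $n$. Induction and Young's inequality give the polynomial bounds. The case $n=1$ is \eqref{eq:der}.
\end{proof}

Next we bound $N(g)$ in terms of finite-dimensional flows. Put
\[
G_{s,t}(x)=\sum_{j=0}^m\int_s^tS_j(r,\phi_{s,r}(x))\,dg^j_r\in\cC .
\]
For $u\in[0,T]$ and $M\in\cC$ write $M^u=(M(u),M'(u))\in\R^{2d}$, and define
\[
\zeta^u_{s,t}(x)=\big(D\phi_{s,t}-\mathrm{Id},\ D^2\phi_{s,t},\ G^u_{s,t},\ DG^u_{s,t},\ D^2G^u_{s,t}\big)(x).
\]
This is a vector in a Euclidean space of fixed dimension. We call $[s,s+h]$ \emph{$R$-regular} if it is small and
\[
|\zeta^u_{s,t}(x)|\le\tfrac12\qquad\text{for all } t\in[s,s+h],\ u\in[0,T],\ |x|\le R .
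\]

\begin{proposition}\label{p:det}
Assume {\bf(H)}. There are $C$ and $n_0$, independent of $g$, such that the following holds for $n\ge n_0$ and $h=T/n$. If the intervals $[ih,(i+1)h]$, $0\le i<n$, are all $4^n$-regular, then $N(g)\le C^n$.
\end{proposition}

\begin{proof}
On such an interval $[s,s+h]$ put $\Phi_t(\xi,\eta)=(\phi_{s,t}(\xi),\eta+G_{s,t}(\xi))$. By the chain rule, $y_t=(x_t,M_t)$ equals $\Phi_t(\xi_t,\eta_t)$, where $(\xi_s,\eta_s)=y_s$ and
\begin{equation}\label{ode}
\dot\xi=D\phi_{s,t}(\xi)^{-1}\big(\eta+G_{s,t}(\xi)\big)(t),\qquad \dot\eta=-DG_{s,t}(\xi)\,\dot\xi .
\end{equation}
For $|\xi|\le4^n$, the right-hand side of \eqref{ode} and its derivative in $(\xi,\eta)$ are bounded by $C\la\eta\ra$. Also $D\Phi_t$ and its inverse are bounded by $C$.

Run through the intervals until $|\xi|$ first reaches $4^n$. On each of them $\la\eta_t\ra\le e^{Ch}\la M_s\ra$ and $\la M_t\ra\le\la\eta_t\ra+C$. Hence $\la\eta\ra+\la M\ra\le Cn$ throughout. Since $nh=T$, the point $\xi$ moves by at most $C$ on each interval, and (Y1) gives $\la x_t\ra\le2\la x_s\ra+C$. Thus $\la x\ra+\la\xi\ra\le C2^n$, and for large $n$ the level $4^n$ is never reached.

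By Gronwall's lemma, the Jacobian of \eqref{ode} and its inverse are bounded by $e^{Cnh}\le C$ on each interval. Therefore $\|(J_tJ_s^{-1})^{\pm1}\|\le C$ for $t\in[s,s+h]$, and we multiply these bounds.
\end{proof}

\section{Stochastic Volterra equations driven by fBm with $H>\frac12$}

In this section $\frac12<\beta<H<1$ and we take $g=B$. For a measure $\mu$ with smooth positive density $\varrho$, write $\dv_\mu U=\varrho^{-1}\dv(\varrho U)$. The following estimate does not depend on the size of the vector fields, and this is what allows us to treat unbounded coefficients.

\begin{theorem}\label{t:L2}
Let $U_0,\dots,U_m:[0,h]\times\R^k\to\R^k$ be smooth and compactly supported, with $|\dv_\mu U_j(t,\cdot)|\le L$. Let $Z_t(z)$ solve $dZ=\sum_jU_j(t,Z)\,dB^j$, $Z_0=z$. Then for $f\in C_c^\infty(\R^k)$,
\[
\big\|\E f(Z_h(\cdot))\big\|_{L^2(\mu)}\le2^m\exp\big(\tfrac12Lh+C_H\,mL^2h^{2H}\big)\,\|f\|_{L^2(\mu)},
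\]
where $C_H$ depends only on $H$.
\end{theorem}

\begin{proof}
{\it Step 1.} We have $H(2H-1)|t|^{2H-2}=\int_0^\infty e^{-\lambda|t|}\nu(d\lambda)$ with $\nu(d\lambda)=c\lambda^{1-2H}d\lambda$. Splitting $\nu$ at $\lambda=1/h$, we may write $B=B^\flat+B^\sharp$. The two summands are independent centered Gaussian processes with i.i.d.\ coordinates, whose covariances are
\[
\int_0^t\!\int_0^{t'}\!\int_Ae^{-\lambda|r-r'|}\,\nu(d\lambda)\,dr'\,dr
\]
with $A=(0,1/h]$ and $A=(1/h,\infty)$ respectively. The process $B^\flat$ is $C^1$. Its derivative is stationary, with coordinate variance $\nu((0,1/h])=Ch^{2H-2}$. Since $H>\frac12$,
\[
\kappa:=\int_{1/h}^\infty\lambda^{-1}\nu(d\lambda)=Ch^{2H-1}<\infty .
\]

\noindent{\it Step 2.} Fix a continuous function $a:[0,h]\to\R^m$ and a finite sum $\sum_lc_l^2\delta_{\lambda_l}$ with $c_l,\lambda_l>0$ and $\sum_lc_l^2/\lambda_l\le\kappa$. Let $\eta^{jl}$ be independent stationary Ornstein--Uhlenbeck processes with covariance $e^{-\lambda_l|t|}$. In the equation for $Z$, replace $dB^j$ by $(a^j_t+\sum_lc_l\eta^{jl}_t)\,dt$ for $j\ge1$. Then $(Z,\eta)$ is Markov. Let $u(t,z,\eta)$ be the expectation of $f(Z_h)$ for the process started from $(z,\eta)$ at time $t$.

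Differentiating the ordinary differential equation for $Z$ shows that $u$ is smooth in $(z,\eta)$, with derivatives growing at most exponentially in $\eta$. It has compact support in $z$. Writing $\partial_{jl}=\partial/\partial\eta^{jl}$, it solves
\[
-\partial_tu=\sum_{j,l}\lambda_l(\partial_{jl}^2-\eta^{jl}\partial_{jl})u+U_0\cdot\nabla_zu+\sum_{j\ge1}\Big(a^j_t+\sum_lc_l\eta^{jl}\Big)U_j\cdot\nabla_zu .
\]
Multiply by $u$ and integrate against $\mu\otimes\gamma$, using
\[
\int u\,U_j\cdot\nabla_zu\,d\mu=-\frac12\int u^2\dv_\mu U_j\,d\mu,\qquad\int\eta^{jl}u^2\,d\gamma=2\int u\,\partial_{jl}u\,d\gamma .
\]
With norms in $L^2(\mu\otimes\gamma)$, we get
\begin{align*}
-\frac12\frac d{dt}\|u\|^2&\le\sum_{j,l}\Big(-\lambda_l\|\partial_{jl}u\|^2+Lc_l\|u\|\,\|\partial_{jl}u\|\Big)+\frac L2\Big(1+\sum_j|a^j_t|\Big)\|u\|^2\\
&\le\Big(\frac{mL^2\kappa}4+\frac L2+\frac L2\sum_j|a^j_t|\Big)\|u\|^2 .
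\end{align*}
Since $\E f(Z_h(z))=\int u(0,z,\eta)\,\gamma(d\eta)$, it follows that
\begin{equation}\label{energy}
\|\E f(Z_h)\|_{L^2(\mu)}\le\exp\Big(\frac{mL^2\kappa h}4+\frac{Lh}2+\frac L2\sum_j\int_0^h|a^j_t|\,dt\Big)\|f\|_{L^2(\mu)} .
\end{equation}

\noindent{\it Step 3.} Apply Step 2 to the image of $\nu|_{(1/h,n]}$ under rounding up to a multiple of $1/n$. Rounding up decreases both $1/\lambda$ and $e^{-\lambda|t|}$. So the increments of $\int_0^\cdot\sum_lc_l\eta_t^{jl}\,dt$ have variance at most $|t-s|^{2H}$, and the covariances converge to that of $B^\sharp$ as $n\to\infty$. These processes therefore converge in law to $B^\sharp$ in $C^\beta$. By continuity of the Young solution map and Fatou's lemma, \eqref{energy} holds for the driver $\int_0^\cdot a_t\,dt+B^\sharp$.

Finally take $a=\dot B^\flat$ and average, using Minkowski's inequality. By Jensen's inequality and stationarity, each of the $m$ independent coordinates contributes a factor at most $\E\exp(\frac12Lh|a^j_0|)\le2\exp(CL^2h^{2H})$.
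\end{proof}

\begin{proposition}\label{p:reg}
Assume {\bf(H)}. There are $c,C>0$ such that for all $R\ge2$ and $[s,s+h]\subset[0,T]$,
\[
\PP\big([s,s+h]\text{ is not $R$-regular}\big)\le CR^C\exp(-ch^{-2H}).
\]
\end{proposition}

\begin{proof}
We may assume that $h$ is small. By scaling and Fernique's theorem, the interval fails to be small with probability at most $C\exp(-ch^{-2H})$. Let $A$ be the event that it is small but not $R$-regular.

\vskip4pt\noindent{\it Step 1.} Write $\zeta^u=(a_1-\mathrm{Id},a_2,b_0,b_1,b_2)$. With the coefficients evaluated at $(t,\phi_{s,t}(x))$ and summation over $j$,
\begin{equation}\label{jet}
\begin{gathered}
da_1=DV_j\,a_1\,dB^j,\qquad da_2=\big(D^2V_j(a_1,a_1)+DV_j\,a_2\big)dB^j,\\
db_0=S^u_j\,dB^j,\quad db_1=DS^u_j\,a_1\,dB^j,\quad db_2=\big(D^2S^u_j(a_1,a_1)+DS^u_j\,a_2\big)dB^j .
\end{gathered}
\end{equation}
We abbreviate this as $d\zeta=\sum_jQ^u_j(t,\phi,\zeta)\,dB^j$. The vector field $Q^u_j$ is a polynomial in $\zeta$. Its coefficients are bounded together with their derivatives, because $V_j$ enters only through its derivatives.

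If \eqref{jet} is started from $\zeta^0=(a_1^0-\mathrm{Id},a_2^0,b^0_0,b^0_1,b^0_2)$ instead of $0$, its solution is given by the chain rule: $a_1=D\phi\,a_1^0$, $a_2=D^2\phi(a_1^0,a_1^0)+D\phi\,a_2^0$, $b_0=b_0^0+G^u$, and similarly for $b_1,b_2$. So there is a fixed $\delta_0\in(0,\frac18]$ such that, for $|\zeta^0|\le\delta_0$, this solution is within $\frac1{15}$ of $\zeta^u_{s,t}(x)$ whenever $|\zeta^u_{s,t}(x)|\le\frac12$.

\vskip4pt\noindent{\it Step 2.} On $A$, let $\tau$ be the first time $t$ at which $\sup_{u,|x|\le R}|\zeta^u_{s,t}(x)|=\frac12$. Rescale $[s,s+h]$ to unit length, so that the driver has H\"older seminorm at most $1$. Up to time $\tau$ and for $|x|\le R$ we have $|\phi|\le3R$ by (Y1), and $\|(D\phi)^{-1}\|\le2$. By (Y2), the H\"older norms in time of $\phi$, $\zeta^u$ and $(D\phi)^{-1}$ are at most $R^C$. Variation of constants, as in \eqref{voc}, gives a bound $R^C$ for the H\"older norm of $D^3\phi$. Then $D^3G^u$ and $\partial_u\zeta^u$ are Young integrals of quantities already bounded. So up to time $\tau$, $\zeta$ is H\"older in time and Lipschitz in $(u,x)$, with constant $R^C$.

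Hence there is a deterministic set $\mathcal G$ of at most $R^C$ pairs $(t,u)$ with the following property. On $A$, for some $(t,u)\in\mathcal G$ with $t\le\tau$, we have $|\zeta^u_{s,t}(x)|\ge\frac25$ on a subset of $\{|x|\le R\}$ of measure at least $R^{-C}$.

Let $Z^u_t(x,\zeta^0)$ be the flow, started at time $s$, of the vector fields
\[
U_j=\chi(x/R)\chi(\zeta)\,\big(V_j(t,x),Q^u_j(t,x,\zeta)\big).
\]
Let $0\le f\le1$ be smooth, equal to $1$ on $\{|x|\le3R,\ \frac13\le|\zeta|\le1\}$ and supported in $\{|x|\le4R,\ \frac14\le|\zeta|\le2\}$. For the points $x$ above and $|\zeta^0|\le\delta_0$, Step 1 shows that the cutoffs are inactive up to time $t$ and that $f(Z^u_t(x,\zeta^0))=1$. Therefore
\begin{equation}\label{vol}
\PP(A)\le CR^C\sum_{(t,u)\in\mathcal G}\int_{|x|\le R}\int_{|\zeta^0|\le\delta_0}\E f(Z^u_t(x,\zeta^0))\,d\zeta^0\,dx .
\end{equation}

\noindent{\it Step 3.} For $q\ge1$ let $\mu=e^{-2q|\zeta|^2}dx\,d\zeta$. Since $V_j$ has bounded derivative and linear growth, $|\dv_\mu U_j|\le Cq$ with $C$ independent of $R$. Also $\|f\|_{L^2(\mu)}\le CR^{d/2}e^{-q/16}$. By Cauchy--Schwarz, Theorem \ref{t:L2} and the stationarity of the increments of $B$, each integral in \eqref{vol} is at most
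\[
CR^{d/2}e^{q/64}\,\|\E f(Z^u_t)\|_{L^2(\mu)}\le CR^d\exp\Big(-\frac{3q}{64}+Cqh+Cq^2h^{2H}\Big).
\]
It remains to take $q=ch^{-2H}$ with $c$ small.
\end{proof}

We can now prove the integrability of the Jacobian and of the Malliavin derivatives.

\begin{theorem}\label{t:tail}
Assume $H>\frac12$ and {\bf(H)}. There are $c,C>0$ such that
\begin{equation}\label{tail}
\PP\big(\log N(B)>\lambda\big)\le C\exp(-c\lambda^{2H}),\qquad\lambda\ge0 .
\end{equation}
In particular $N(B)$ has all moments. The solution of \eqref{eq:V} satisfies $X^i_t\in\DD^\infty$, all its Sobolev norms are bounded uniformly in $t\le T$, and $\mathbf D^j_sX_t=\pi J_tJ_s^{-1}F_j(s,y_s)\1_{\{s\le t\}}$.
\end{theorem}

\begin{proof}
By Propositions \ref{p:det} and \ref{p:reg}, for $n\ge n_0$,
\[
\PP(N(B)>C^n)\le Cn\,4^{Cn}\exp(-cn^{2H}).
\]
Since $2H>1$, this gives \eqref{tail} and the finiteness of all moments.

The law of $B$ is a Gaussian measure on the closure of the smooth paths in $C^\beta$, which is a separable Banach space. By Proposition \ref{p:frechet}, $X_t$ is a smooth function on this space, and the norms of its Fr\'echet derivatives have all moments, uniformly in $t$. Let $\Psi$ be a bounded $n$-linear form on this space. The square of its Hilbert--Schmidt norm on the Cameron--Martin space is $\E|\Psi(B^{(1)},\dots,B^{(n)})|^2\le C_n\|\Psi\|^2$, where the $B^{(i)}$ are independent copies of $B$ (compare \cite{In}). So the Hilbert--Schmidt norms of all derivatives of $X_t$ have all moments. By Sugita's characterization of the Sobolev spaces through directional derivatives \cite{Su}, $X_t^i\in\DD^\infty$. The formula for $\mathbf DX_t$ is \eqref{eq:der}.
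\end{proof}

We turn to the density. H\"ormander's condition at $x_0$ means that $V_1,\dots,V_m$ and the brackets $[V_{j_1},[\dots,[V_{j_{k-1}},V_{j_k}]\dots]]$, with $0\le j_i\le m$ and $j_k\ne0$, span $\R^d$ at $x_0$.

\begin{theorem}\label{t:dens}
Assume $H>\frac12$ and {\bf(H)}, and let $t\in(0,T]$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] For some $c,k>0$ and all $x,v\in\R^d$, $\ \sum_{j=1}^m(v\cdot\sigma_j(t,t,x))^2\ge c\la x\ra^{-k}|v|^2$.
\item[(b)] The equation is \eqref{eq:S}, and H\"ormander's condition holds at $x_0$.
\end{itemize}
Then $X_t$ has a density in the Schwartz class $\mathcal S(\R^d)$.
\end{theorem}

\begin{proof}
Given Theorem \ref{t:tail}, the argument is the usual one, see \cite{BH}. By \cite[Proposition 2.1.5]{Nu} it suffices to show that the inverse of the Malliavin matrix $\Gamma$ of $X_t$ has all moments. Call a family of events, indexed by $\eps$ and by unit vectors $v$, \emph{negligible} if its probability is $O(\eps^p)$ for every $p$, uniformly in $v$. By \cite[Lemma 2.3.1]{Nu}, a nonnegative symmetric random matrix $\Gamma'$ with all moments has an inverse with all moments if $\{v\cdot\Gamma'v\le\eps^2\}$ is negligible. Applying \eqref{bump} to intervals of length $\eps^{1/(\beta+H)}$, we see that for $f\in C^\beta([0,t])$ and small $\eps$,
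\begin{equation}\label{interp}
\|f\|_\cH\le\eps\quad\Longrightarrow\quad\|f\|_\infty\le C(1+[f]_\beta)\,\eps^{\beta/(\beta+H)} .
\end{equation}

(a) Let $f^j_s=v\cdot\mathbf D^j_sX_t$. Then $v\cdot\Gamma v=\sum_j\|f^j\|^2_\cH$ and $f^j_t=v\cdot\sigma_j(t,t,X_t)$. If $v\cdot\Gamma v\le\eps^2$, then \eqref{interp} gives $\la X_t\ra^{k/2}(1+[f]_\beta)\ge c\eps^{-\beta/(\beta+H)}$. This event is negligible by Proposition \ref{p:frechet} and Theorem \ref{t:tail}.

(b) Here $S_j=0$, and $J_s$ restricts to the usual Jacobian on $\R^d$, which we again call $J_s$. For $U$ one of the $V_j$ or an iterated bracket, let $f^U_s=v\cdot J_s^{-1}U(X_s)$. Then
\[
df^U=\sum_{j=0}^mf^{[V_j,U]}\,dB^j,\qquad\Gamma=J_t\Gamma'J_t^{\top},\qquad v\cdot\Gamma'v=\sum_{j=1}^m\|f^{V_j}\|_\cH^2 .
\]
Since $U$ and $DU$ grow polynomially, $\|f^U\|_\beta$ has all moments for every $\beta<H$, uniformly in $v$. Under exactly this assumption, the Norris lemma of \cite[Proposition 3.4]{BH} gives $q>0$ such that the event
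\[
\big\{\|f^U-f^U_0\|_\infty<\eps,\ \max_j\|f^{[V_j,U]}\|_\infty>\eps^q\big\}
\]
is negligible. (The constants in its proof depend on the integrands only through these moments.) Start from \eqref{interp} and iterate. For each $U$ in H\"ormander's condition we find $q_U>0$ such that $\{v\cdot\Gamma'v\le\eps^2,\ \|f^U\|_\infty>\eps^{q_U}\}$ is negligible. Finitely many such $U$ span $\R^d$ at $x_0$, and for these $\max_U|f_0^U|\ge c$. So $\{v\cdot\Gamma'v\le\eps^2\}$ is negligible. As $J_t^{-1}$ has all moments, the proof is complete.
\end{proof}

For It\^o--Volterra equations the time derivatives of $\sigma$ may be allowed to grow with $x$. The next example shows that Theorem \ref{t:tail} does not allow this.

\begin{example}\label{ex}
Let $T=1$, $\ell(z)=(\log(e+z^2))^{3/(1-H)}$ and $k(r,z)=\ell(z)^He^{-\ell(z)^2r^2}$. Put $\psi_1=\psi_{[0,1/3]}$ and $\psi_2=\psi_{[2/3,1]}$, and consider
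\begin{gather*}
Z_t=1+\int_0^tZ_s\,dB^2_s,\qquad\Theta_t=\int_0^tk(t-s,Z_s)\,dB^1_s,\\
Y_t=\int_0^t\psi_1(s)\,dB^3_s+\int_0^t\psi_2(s)\sin Y_s\sin\Theta_s\,dB^1_s .
\end{gather*}
All derivatives of the coefficients which involve a space variable are bounded. The pure time derivatives grow at most like powers of $\log|z|$. We claim that $Y_1\notin\DD^{1,p}$ for every $p>1$.

Let $I=\int_0^1\psi_2\sin\Theta\,dB^1$. Given $B^2$, the variable $\Theta_t$ is centered Gaussian, with some variance $v_t$. Gaussian integration by parts in the Riemann sums gives
\[
\E[I|B^2]=H(2H-1)\int_0^1\psi_2(t)e^{-v_t/2}\int_0^tk(t-s,Z_s)(t-s)^{2H-2}\,ds\,dt .
\]
For large $\lambda$, the event that $\lambda\le B^2\le2\lambda$ on $[\frac13,1]$ has probability at least $e^{-C\lambda^2}$. On it, $\ell(Z_s)$ is comparable to $\ell_0=\lambda^{3/(1-H)}$ for $s\ge\frac13$, since $Z=e^{B^2}$. Also $k(t-s,\cdot)\le C$ for $s\le\frac13$ and $t\ge\frac23$. By scaling, $v_t\le C$ for $t\ge\frac23$, and $\E[I|B^2]\ge c\ell_0^{1-H}=c\lambda^3$. Jensen's inequality now gives $\E e^{aI}=\infty$ for all $a>0$.

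The Gaussian variable $G=\int\psi_1\,dB^3$ is independent of $I$, and $Y_1=2\arctan(e^I\tan(G/2))$ when $|G|<\pi$. On $\{I\ge0,\ |G|\le e^{-I}\}$ we have $\partial Y_1/\partial G\ge e^I/2$. This is a derivative in a Cameron--Martin direction, and its $p$th moment is at least $c\,\E[e^{(p-1)I}\1_{\{I\ge0\}}]=\infty$.
\end{example}

\section{Differential equations driven by fBm with $H<\frac12$}

We now consider \eqref{eq:S} as a rough differential equation, and begin with global existence.

\begin{theorem}\label{t:global}
Let $\frac13<H<\frac12$, and let $V_0,\dots,V_m$ be smooth and globally Lipschitz. Then for every $x_0$, $\tau_\infty=\infty$ almost surely.
\end{theorem}

\begin{proof}
Fix $\beta\in(\frac13,H)$ and $T,M>0$. Put $I_t=\1_{\{K_t\le M\}}$, with $K_t$ from \eqref{K}. Replace $V_j$ by $\chi(\cdot/R)V_j$, whose Lipschitz constant and value at $0$ are bounded uniformly in $R\ge1$. We show that the solution of the truncated equation satisfies
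\begin{equation}\label{goal}
\big\|I_T\sup_{t\le T}|X_t|\big\|_{L^4}\le C
\end{equation}
with $C$ independent of $R$. This gives $\PP(\tau_\infty\le T)\le\PP(K_T>M)+CR^{-4}$, and we let $R\to\infty$ and then $M\to\infty$.

Let $V$ be the matrix with columns $V_1,\dots,V_m$. For $0<t-s\le1$ put
\begin{gather*}
\varphi_s(y)=V(X_s+V(X_s)y)-V(X_s),\qquad Q_{s,t}=X_{s,t}-V(X_s)B_{s,t},\\
A_{s,t}=V_0(X_s)(t-s)+V(X_s)B_{s,t}+\Lambda_{s,t}(\varphi_s).
\end{gather*}
Let $\mu_{s,t}=(t-s)^H+\int_0^{t-s}|\bar B_s'(r)|\,dr$, so that $I_s\mu_{s,t}\le C(t-s)^\beta$. The formula for $\Lambda$ contains no derivative of $\varphi$, and therefore
\begin{equation}\label{Lb}
|\varphi(y)|\le a_0+a_1|y|\ \text{ for all }y\quad\Longrightarrow\quad|\Lambda_{s,t}(\varphi)|\le C(a_0\mu_{s,t}+a_1\mu_{s,t}^2).
\end{equation}

\noindent{\it Step 1.} The sums of $A_{a,b}$ over the dyadic partitions of $[s,t]$ converge to $X_{s,t}$ in $L^4$. In this step only, constants may depend on $R$. Let $\Sigma_{a,b}=\sum_{i,j\ge1}(DV_jV_i)(X_a)\int_a^bB^i_{a,r}\,dB^j_r$. By (R2), both $Q_{a,b}-V_0(X_a)(b-a)$ and $\int_a^b\varphi_a(B_{a,r})\,dB_r$ equal $\Sigma_{a,b}+O((b-a)^{3\beta})$ in $L^4$. By Lemma \ref{l:cond},
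\[
X_{a,b}-A_{a,b}=\Sigma_{a,b}-\E_a\Sigma_{a,b}+O((b-a)^{3\beta}).
\]
The claim follows from Burkholder's inequality, since $2\beta>\frac12$ and $3\beta>1$.

\vskip4pt\noindent{\it Step 2.} Let $u$ be the midpoint of $[a,b]$, $h=b-u$, and $U=\Lambda_{u,b}(\varphi_a(B_{a,u}+\cdot))$. By Lemma \ref{l:cond} and the tower property, $\Lambda_{a,b}(\varphi_a)-\Lambda_{a,u}(\varphi_a)=\E_aU$. Also $\Lambda_{u,b}$ maps a constant matrix $\varphi$ to $\varphi\bar B_u(h)$. Hence
\begin{equation}\label{dA}
\begin{split}
A_{a,b}-A_{a,u}-A_{u,b}={}&(\E_aU-U)-\big(V(X_u)-V(X_a)\big)\tilde B_u(h)\\
&+\Lambda_{u,b}(\Psi)-\big(V_0(X_u)-V_0(X_a)\big)h ,
\end{split}
\end{equation}
where $\Psi(y)=V\big(X_a+V(X_a)(B_{a,u}+y)\big)-V\big(X_u+V(X_u)y\big)$. The Lipschitz property gives $|\Psi(y)|\le C|Q_{a,u}|+C|X_{a,u}||y|$ and $|\varphi_a(y)|\le C\la X_a\ra|y|$. By \eqref{Lb},
\begin{equation}\label{terms}
I_u|\Lambda_{u,b}(\Psi)|\le CI_u\big(|Q_{a,u}|h^\beta+|X_{a,u}|h^{2\beta}\big),\qquad|U|\le C\la X_a\ra\big(|B_{a,u}|+\mu_{u,b}\big)^2 .
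\end{equation}
Moreover $\bar B_u'(r)-\bar B_a'(h+r)$ is a centered Gaussian vector, independent of $\cF_a$, with variance at most $Cr^{2H-2}$. So $I_a\E_a(|B_{a,u}|+\mu_{u,b})^8\le Ch^{8\beta}$, and
\begin{equation}\label{Ub}
\|I_aU\|_{L^4}\le C\|I_a\la X_a\ra\|_{L^4}\,h^{2\beta}.
\end{equation}

\noindent{\it Step 3.} Fix $[t_0,t_0+\tau]\subset[0,T]$ with $\tau\le1$. Taking suprema over this interval, let
\[
\alpha=\sup_t\|I_t\la X_t\ra\|_{L^4},\qquad\rho=\sup_{s<t}\frac{\|I_tQ_{s,t}\|_{L^4}}{(t-s)^{2\beta}},\qquad\omega=\alpha+\rho\tau^\beta .
\]
These are finite because of the truncation, and $\|I_tX_{s,t}\|_{L^4}\le C\omega(t-s)^\beta$.

Sum \eqref{dA} over the $2^n$ dyadic subintervals of $[s,t]$, so that $h=2^{-n-1}(t-s)$, and multiply by $I_t$. Since $I$ is nonincreasing, we may insert $I_a$ in the first term of \eqref{dA} and $I_u$ in the other three. The first two terms then become martingale differences. By \eqref{Ub} and the independence of $\tilde B_u$ from $\cF_u$, their $L^4$ norms are at most $C\omega h^{2\beta}$. By \eqref{terms}, the last two have norms at most $C(\rho+\omega)h^{3\beta}$. By Burkholder's inequality, the sum has norm at most $C\omega2^{n/2}h^{2\beta}+C(\rho+\omega)2^nh^{3\beta}$.

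This is summable in $n$ because $3\beta>1$. With Step 1 we get $\|I_t(X_{s,t}-A_{s,t})\|_{L^4}\le C\omega(t-s)^{2\beta}$. By \eqref{Lb}, $\|I_t(A_{s,t}-V(X_s)B_{s,t})\|_{L^4}\le C\alpha(t-s)^{2\beta}$. Thus
\[
\rho\le C\alpha+C\rho\tau^\beta,\qquad\alpha\le\|I_{t_0}\la X_{t_0}\ra\|_{L^4}+C\omega\tau^\beta .
\]
For $\tau$ small, independently of $R$ and $t_0$, this gives $\rho\le C\alpha$ and $\alpha\le2\|I_{t_0}\la X_{t_0}\ra\|_{L^4}$. Iterating, $\|I_TX_{s,t}\|_{L^4}\le C(t-s)^\beta$ on $[0,T]$. As $4\beta>1$, Kolmogorov's criterion yields \eqref{goal}.
\end{proof}

\begin{remark}\label{r:path}
Theorem \ref{t:global} has no pathwise counterpart. Consider $d\theta=z\,dg^1$, $dz=\sin\theta\,dg^2$. From the state $(\pi/2,z)$ perform the following cycle. Raise $g^2$ by $1/z$, move $g^1$ until $\theta=3\pi/2$, lower $g^2$ by the same amount, and move $g^1$ until $\theta=\pi/2$. Then repeat these four moves, with the same amount and with $-\pi/2$ in place of $3\pi/2$. The new state is $(\pi/2,z+4/z)$, so after $n$ cycles from $z=1$ the value of $z$ is of order $\sqrt n$.

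The $n$th cycle of $g$ has length $O(n^{-1/2})$, while its increment and its signed area are $O(n^{-3/2})$, hence summable. The concatenation of all cycles in finite time therefore has finite $p$-variation as a rough path for every $p>2$. It is a geometric rough path along which the solution explodes.
\end{remark}

Below $H=\frac13$, fBm itself produces explosion.

\begin{theorem}\label{t:blow}
Let $\frac14<H<\frac13$. There are $c,C>0$ such that, for all $\theta_0\in\R$ and $z_0\ge1$, the solution of \eqref{eq:ex} started from $(\theta_0,z_0)$ satisfies
\[
\PP\big(\tau_\infty\le Cz_0^{3-1/H}\big)\ge1-Cz_0^{-c}.
\]
\end{theorem}

\begin{proof}
Fix $\delta\in(0,\frac1{15})$ with $8\delta<4-1/H$. Fix $\beta\in(\frac14,H)$ with $\eta:=1-\beta/H\le\delta/8$. Let $K=1+K_2+\|\mathbf B\|_{\beta,[0,2]}$. For large $R$ put
\[
h=R^{\delta-1/H},\qquad t_n=nh,\qquad\eps=R^{5\delta-1},\qquad\Omega_R=\{K\le R^\eta\}.
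\]
Then $\PP(\Omega_R^c)\le C/R$ and $\eps^3\le R^{-2}$. We consider only $t_n\le1$, and write $\Theta_n,Z_n,\E_n$ for the objects at time $t_n$. Let $A_n=\{t_n<\tau_\infty,\ R/2\le Z_n\le4R\}$. On $A_n$ define
\[
\Gamma_n=e^{i\Theta_n}G_n(Z_n),\qquad\text{where}\quad G_n(z)=\int_{t_n}^{t_{n+1}}e^{izB^1_{t_n,r}}\,dB^2_r .
\]

\noindent{\it Step 1.} We expand the solution over one step. Suppose that at some time $s\le1$ it is at $(\theta,z)$, with $R/2\le z\le4R$. On $[s,s+h]$ put
\[
w^0_t=B^1_{s,t},\qquad w^1_t+iw^2_t=\int_s^te^{i(\theta+zB^1_{s,r})}\,dB^2_r .
\]
Then $Rw$ is the integral along $RB_{s,\cdot}$ of a one-form which is bounded in $C_b^\infty$, uniformly in $R$, $\theta$ and $z$. The $1/\beta$-variation norm of the lift of $RB$ on $[s,s+h]$ is at most $RKh^\beta\le KR^\delta$. By (R2), the norm of $\mathbf w$ is at most
\begin{equation}\label{wn}
CK^4R^{4\delta-1},
\end{equation}
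which is $O(\eps)$ on $\Omega_R$.

The functions $\hat\Theta=\Theta-\theta-zB^1_{s,\cdot}$ and $\hat Z=Z-z$ start from $0$ and solve
\[
d\hat\Theta=\hat Z\,dw^0+\cos\hat\Theta\,dw^1-\sin\hat\Theta\,dw^2,\qquad d\hat Z=\sin\hat\Theta\,dw^1+\cos\hat\Theta\,dw^2 .
\]
This is an identity for smooth drivers, and it extends to $\mathbf B$ by continuity. The vector fields no longer depend on $R$, and we apply (R2) after truncating them outside the unit ball. On $\Omega_R$ we find that there is no explosion in $[s,s+h]$ and that $|Z-z|\le1$ there. The only second-order term in $\hat Z$ is $\int w^1dw^1$. So on $\Omega_R\cap A_n$,
\begin{equation}\label{exp}
\begin{split}
\Theta_{n+1}&=\Theta_n+Z_nB^1_{t_n,t_{n+1}}+\re\Gamma_n+O(\eps^2),\\
Z_{n+1}&=Z_n+\im\Gamma_n+\tfrac12(\re\Gamma_n)^2+O(\eps^3).
\end{split}
\end{equation}

\noindent{\it Step 2.} We remove the conditional mean of $\im\Gamma_n$ by a corrector. By Lemma \ref{l:cond}, for $0\le a<b\le1$,
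\begin{equation}\label{cm}
\E_n\int_{t_n+a}^{t_n+b}e^{izB^1_{t_n,r}}\,dB^2_r=\int_a^be^{iz\bar B^1_{t_n}(r)-z^2\varsigma(r)^2/2}\,(\bar B^2_{t_n})'(r)\,dr .
\end{equation}
Let $g_n(z)=\E_nG_n(z)$. Since $|\bar B'_{t_n}(r)|\le Kr^{\beta-1}$ and $\varsigma(r)=cr^H$, for $R/2\le z\le4R$ we get
\begin{equation}\label{gn}
|g_n(z)|\le CKR^{\eta-1},\qquad|g_n'(z)|\le CK^2R^{2\eta-2}.
\end{equation}
On $A_n$ put
\[
q_n=\im\big(e^{i\Theta_n}g_n(Z_n)\big)=\E_n\im\Gamma_n,\qquad\tilde q_n=\im\big(e^{i(\Theta_n+Z_nB^1_{t_n,t_{n+1}})}g_{n+1}(Z_n)\big).
\]
By the tower property and \eqref{cm} with $(a,b)=(h,2h)$, we have $|\E_n\tilde q_n|\le CK\exp(-cR^{2H\delta})$. By \eqref{exp} and \eqref{gn}, on $\Omega_R\cap A_n\cap A_{n+1}$,
\[
|q_{n+1}-\tilde q_n|\le CR^{\delta/4-1}|\re\Gamma_n|+C\eps^3\le\tfrac14(\re\Gamma_n)^2+CR^{\delta/2-2}.
\]
Let $\Xi_n=\im\Gamma_n+\tilde q_n+\frac14(\re\Gamma_n)^2$. On the same event, these bounds and \eqref{exp} give
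\begin{equation}\label{sub}
(Z_{n+1}+q_{n+1})-(Z_n+q_n)\ge\Xi_n-\E_n\Xi_n+\tfrac14\E_n(\re\Gamma_n)^2-CR^{\delta/2-2}.
\end{equation}

\noindent{\it Step 3.} We bound the drift from below. Let $f_r=\cos(\Theta_n+Z_nB^1_{t_n,t_n+r})$ for $r\in[0,h]$. Conditioning on $\cF_{t_n}$ and $B^1$, we get $\E_n(\re\Gamma_n)^2\ge c\,\E_n\|f\|_\cH^2$ from \eqref{RL}. If $r-r'\ge R^{-1/H}$, then given $\cF_{t_n+r'}$ the argument of the cosine in $f_r$ is Gaussian with variance at least $c$. So $\E_n|f_r-f_{r'}|^2\ge c$ by \eqref{cos}. Now \eqref{gag} gives, on $A_n$,
\[
\E_n(\re\Gamma_n)^2\ge ch\,(R^{-1/H})^{2H-1}=chR^{1/H-2}=cR^{\delta-2}.
\]
For large $R$ this dominates the last term of \eqref{sub}.

\vskip4pt\noindent{\it Step 4.} The martingale $\mathcal M_k=\sum_{n<k}\1_{A_n}(\Xi_n-\E_n\Xi_n)$, $t_k\le1$, has at most $R^{1/H}$ increments. By \eqref{wn} and \eqref{gn}, each has $L^2$ norm at most $CR^{4\delta-1}$. By Doob's inequality,
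\[
\PP\big(\max_k|\mathcal M_k|>R/20\big)\le CR^{1/H+8\delta-4},
\]
and the exponent is negative. So the event $\Omega_R'=\Omega_R\cap\{\max_k|\mathcal M_k|\le R/20\}$ has probability at least $1-CR^{-c}$. On it, whenever $A_k,\dots,A_l$ all hold, summing \eqref{sub} gives
\begin{equation}\label{drift}
Z_l-Z_k\ge cR^{1/H-2}(t_l-t_k)-R/10-1 .
\end{equation}

Suppose that $\Omega_R'$ holds and that $Z_s=R$ at some time $s$. By Step 1, $|Z_k-R|\le1$ at the next grid time $t_k$. If $A_k,\dots,A_l$ hold and $Z_l\le2R$, then \eqref{drift} gives $Z_l\ge3R/4$, so that $A_{l+1}$ holds by Step 1. It also gives $t_l-t_k\le CR^{3-1/H}$. Hence $Z$ reaches $2R$ before time $s+CR^{3-1/H}$, provided that this time is at most $1$.

Apply this successively with $R=2^jz_0$, $j\ge0$, where we may assume that $z_0$ is large. All the events $\Omega_R'$ hold together with probability at least $1-Cz_0^{-c}$. Since $H<\frac13$, the doubling times add up to at most $Cz_0^{3-1/H}<1$.
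\end{proof}

We finally show that Theorem \ref{t:dens}(b), and the integrability of the inverse Jacobian, fail for every $H\in(\frac14,\frac12)$, even when there is no explosion.

\begin{theorem}\label{t:nodens}
Let $\frac14<H<\frac12$, and consider
\[
dZ=Z\,dB^3,\qquad d\Theta=Z\,dB^1,\qquad dY=\sin Y\sin\Theta\,dB^2,
\]
started from $(1,\frac\pi2,\frac\pi2)$. The vector fields have bounded derivatives and are orthonormal at the initial point, and the solution is global. However, $(Z_1,\Theta_1,Y_1)$ has no locally bounded density, and its Jacobian satisfies $\E\|J_1^{-1}\|^p=\infty$ for every $p>0$.
\end{theorem}

\begin{proof}
The solution is explicit: $Z=e^{B^3}$, $\Theta=\frac\pi2+\int_0^\cdot Z\,dB^1$ and $Y=2\arctan e^I$, where $I=\int_0^\cdot\sin\Theta\,dB^2$. Let $A=\{|B^3_1|\le1,\ |\Theta_1-\frac\pi2|\le1\}$. We show that
\begin{equation}\label{inf}
\E[Y_1^{-p}\1_A]=\infty\qquad\text{for every }p>0 .
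\end{equation}
On $A$ the solution at time $1$ lies in a fixed compact set, so a locally bounded density would contradict \eqref{inf} for $p=\frac12$. The matrix $J_1^{-1}$ is triangular with a diagonal entry $1/\sin Y_1\ge1/Y_1$, so \eqref{inf} also gives the last claim.

Since $Y_1\le2e^{I_1}$, conditioning on $(B^1,B^3)$ gives
\[
\E[Y_1^{-p}\1_A]\ge2^{-p}\,\E\big[\exp(\tfrac12p^2\|\sin\Theta\|_\cH^2)\1_A\big].
\]
Fix $k\in C_c^\infty((0,1))$ with $0\le k\le1$ and $k=1$ on $[\frac14,\frac34]$. For large $R$ let $\Omega_R=\{\|B^3-k\log R\|_\beta\le1\}$. By the Cameron--Martin theorem, $\PP(\Omega_R)\ge e^{-C(\log R)^2}$. On $\Omega_R$ we have $R/e\le Z\le eR$ on $[\frac14,\frac34]$, and $\|Z\|_\cH\le C\|Z\|_\beta\le CR^2$. Given $B^3$, the process $\Theta-\frac\pi2$ is centered Gaussian. Hence $\PP(A|B^3)\ge cR^{-2}$ on $\Omega_R$.

Let $\frac14\le s<t\le\frac12$. On $\Omega_R$ choose $b\in(0,e^2]$ such that $\psi=\psi_{[s,t]}-b\psi_{[t,2t-s]}$ satisfies $\int Z\psi=0$. For any $a,a'\in\R$, the function $f=Z(\1_{[0,t]}-a\1_{[0,s]}-a'\1_{[0,1]})$ then has $\int f\psi\ge R/e$. By \eqref{bump}, $\|f\|_\cH\ge cR(t-s)^H$. This means that the conditional variance of $\Theta_t$ given $(B^3,\Theta_s,\Theta_1)$ is at least $cR^2(t-s)^{2H}$.

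By \eqref{cos}, $\E[(\sin\Theta_t-\sin\Theta_s)^2\,|\,B^3,\Theta_1]\ge c$ on $\Omega_R$ whenever $t-s\ge R^{-1/H}$. By \eqref{gag},
\[
\E\big[\|\sin\Theta\|_\cH^2\,\big|\,B^3,\Theta_1\big]\ge cR^{1/H-2}\qquad\text{on }\Omega_R .
\]
The event $A\cap\Omega_R$ is determined by $(B^3,\Theta_1)$. So Jensen's inequality gives
\[
\E[Y_1^{-p}\1_A]\ge c\,2^{-p}R^{-2}\exp\big(cp^2R^{1/H-2}-C(\log R)^2\big).
\]
Since $H<\frac12$, the right-hand side tends to infinity with $R$. This proves \eqref{inf}.
\end{proof}

\end{document}
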